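\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\Dnn}{D_{\rm nn}}
\title{Exact solution of a variable range random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on randomly placed sites is studied with jumps allowed between all pairs of sites. In one dimension, the diffusion constant for an exponential jump rate is obtained in closed form at every density, and so is the drift velocity in a field. For any decreasing jump rate with a finite second moment, a necessary and sufficient condition for diffusion is proved, and the diffusion constant is determined up to universal factors. For rates with an exponential tail, the diffusion constant near a continuous transition exceeds the coherent medium value by the factor $e^{2\gamma}$, where $\gamma$ is Euler's constant. The same law holds in three dimensional wires. The transition reported earlier for super Gaussian rates in the bulk does not occur.
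\end{abstract}

\section{Introduction}

Hopping between localized states leads to a random walk on random sites, with a jump rate $w(r)$ that decreases with the distance $r$. Odagaki \cite{oda} treated this walk by keeping only jumps to adjacent sites and applying the coherent medium approximation. He found a transition between non-diffusive and diffusive states in one dimension for rates with an exponential tail, and reported another in three dimensions for super Gaussian rates.

A chain with adjacent jumps only is a series of resistors, and its diffusion constant has long been known \cite{absO}. Less is known when all jumps are kept. For $w(r)=e^{-r}$, Kurkij\"arvi \cite{kur} predicted a transition at density $n=1$. Caputo and Faggionato \cite{CF} proved this, and decided when diffusion occurs on Poisson sites for all rates $e^{-r^\alpha}$. They obtained bounds on the diffusion constant $D$ and remarked that the long jumps rule out explicit solutions. Croydon, Fukushima and Junk \cite{CFJ} found the subdiffusive scaling limit for $n<1$. Faggionato, Gantert and Salvi \cite{FGS} gave conditions for a nonzero velocity in a field. These works also allow random site energies, which are absent here. To my knowledge, the value of $D$ and of the velocity has remained unknown even without them.

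Here I show that the exponential model with all jumps is solvable:
\begin{equation}
\frac1D=2n\int_0^\infty p\,e^{-2n\Ein(p)}\,dp,
\qquad \Ein(p)=\int_0^p\frac{1-e^{-y}}{y}\,dy .
\label{main}
\end{equation}
The method also determines $D$ up to universal factors for a general decreasing rate, gives the exact critical amplitude for rates with an exponential tail, and settles a critical case left open in \cite{CF}.

The problem is reduced in \S 2 to finding a potential that carries a unit current. One dimensional models are treated in \S 3 and three dimensional ones in \S 4. The scope of the results is discussed in \S 5.

\section{Model and the unit current method}

Sites $\cdots<x_{-1}<x_0=0<x_1<\cdots$ are placed on a line with density $n$. The gaps $g_k=x_{k+1}-x_k$ are independent with density $N(r)=ne^{-nr}$, and $\av{\cdots}$ is the average over them. The walker $X_t$ starts at $0$ and obeys the master equation
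\begin{equation}
\frac{dP_i}{dt}=\sum_{j\ne i}w_{ij}(P_j-P_i),\qquad w_{ij}=w(|x_i-x_j|).
\end{equation}
This is Eq.~(1) of \cite{oda} with every term retained. Throughout, $w$ is positive, bounded and non-increasing, and $\int_0^\infty r^2w(r)\,dr<\infty$. After changing $w$ at countably many points, one can write
\begin{equation}
w(r)=\mu([r,\infty)),\qquad \int(1+h)^3\mu(dh)<\infty ,
\label{mix}
\end{equation}
with a measure $\mu$ on $(0,\infty)$. Thus $w$ is a superposition of step functions of range $h$.

For a function $u$ of the configuration, $u_k$ denotes its value on the configuration seen from $x_k$, and $u=u_0$. The diffusion constant $D$ is the limit of the averaged mean square displacement divided by $2t$. It is given by the standard variational formula for reversible walks \cite{DFGW},
\begin{equation}
D=\inf_{f\ {\rm bounded}}\ \sum_{j\ge1}\av{w_{0j}(x_j+f_j-f_0)^2}.
\label{var}
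\end{equation}
(See also Theorem 1.1 of \cite{CF}, whose coefficient equals $2D$.) With adjacent jumps only, the diffusion constant is
\begin{equation}
\Dnn=\frac{w_c}{n^2},\qquad \frac1{w_c}=\int_0^\infty\frac{N(r)}{w(r)}\,dr .
\label{nn}
\end{equation}
Here $w_c$ is the coherent jump rate of \cite{oda}, so $\Dnn$ is the coherent medium value with the mean spacing $1/n$ as the length scale.

I regard $u_k$ as a voltage across the $k$th gap. For $i<j$ put $u_{ij}=u_i+\cdots+u_{j-1}$, and define
\begin{equation}
Q(u,\phi)=\sum_{j\ge1}\av{w_{0j}u_{0j}\phi_{0j}},\quad
J_k[u]=\sum_{i\le k<j}w_{ij}u_{ij},\quad
C_k=\sum_{i\le k<j}w_{ij}.
\end{equation}
Then $Q(u)=Q(u,u)$ is the dissipation per site, $J_k$ is the current over the $k$th gap, and $C_k$ is the total conductance bridging it. For $u,\phi\ge0$, expanding $\phi_{0j}$ and shifting each term to the origin gives
\begin{equation}
Q(u,\phi)=\av{\phi\,J[u]},\qquad J[u]\ge Cu,\qquad Q(u)\ge\av{Cu^2}.
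\label{basic}
\end{equation}

\begin{lemma}\label{unit}
Let $u\ge0$.

{\rm (a)} If $0<\av u<\infty$, then $n^2D\le Q(u)/\av u^2$.

{\rm (b)} If $J[u]=1$ almost surely, then $n^2D=1/\av u$. This includes $D=0$ when $\av u=\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal N_h$ be the number of sites in $[-h,h]$. By (\ref{mix}), $J[1]\le\int\mathcal N_h^3\,\mu(dh)$, so $J[1]\in L^2$. The Cauchy--Schwarz inequality gives, for $\phi$ of either sign,
\[
Q(\phi)\le Q(1,\phi^2)=\av{\phi^2J[1]}\le\|J[1]\|_2\,\|\phi\|_4^2 .
\]
Hence $Q$ is continuous on $L^4$. The sum in (\ref{var}) is $Q(g+f_1-f_0)$. By the mean ergodic theorem, the differences $f_1-f_0$ are dense among the functions of mean zero in $L^4$. Since $\av g=1/n$,
\[
n^2D=\inf\{Q(\phi)/\av\phi^2:\ \phi\ \text{bounded},\ \av\phi\ne0\}.
\]
Taking $\phi=\min(u,M)$ and $M\to\infty$ proves (a).

If $J[u]=1$, the same $\phi$ satisfies $Q(\phi)\le Q(u,\phi)=\av\phi$, so $n^2D\le1/\av u$. If also $\av u<\infty$, then $Q(u)=\av u$, and every bounded $\phi$ satisfies $\av\phi^2=Q(u,\phi)^2\le\av u\,Q(\phi)$. This is the opposite inequality.
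\end{proof}

\section{Jumps of all ranges in one dimension}

\subsection{Exponential model}

I first take $w(r)=e^{-r}$. For $w_0e^{-r/\ell}$, replace $D(n)$ by $w_0\ell^2D(n\ell)$. The voltages that carry a unit current can be written down for each configuration. The weights $m_i$ in the next lemma are needed in \S 3.2.

\begin{lemma}\label{ident}
Let $m_i>0$. Suppose that
\[
a(s)=\sum_{x_i<s}m_ie^{x_i},\qquad b(s)=\sum_{x_j>s}m_je^{-x_j}
\]
are finite, with $a(+\infty)=b(-\infty)=\infty$. Put $V(s)=\sum_im_ie^{-|s-x_i|}$. Then for every $k$,
\begin{equation}
\sum_{i\le k<j}m_im_je^{-(x_j-x_i)}\int_{x_i}^{x_j}\frac{2\,ds}{V(s)^2}=1 .
\label{one}
\end{equation}
\end{lemma}

\begin{proof}
The function $V$ is continuous. Between sites it equals $ae^{-s}+be^{s}$ with $a$ and $b$ constant, and therefore
\[
\frac{d}{ds}\frac{e^{s}}{V}=\frac{2a}{V^2},\qquad
\frac{d}{ds}\frac{e^{-s}}{V}=-\frac{2b}{V^2}.
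\]
Moreover $e^s/V\le1/b\to0$ as $s\to-\infty$, and $e^{-s}/V\le1/a\to0$ as $s\to+\infty$. Fix $t\in(x_k,x_{k+1})$. All terms in (\ref{one}) are positive, so the sum and the integral can be exchanged. The left side becomes
\[
b(t)\int_{-\infty}^t\frac{2a(s)}{V(s)^2}\,ds+a(t)\int_t^\infty\frac{2b(s)}{V(s)^2}\,ds
=\frac{b(t)e^t+a(t)e^{-t}}{V(t)}=1 .\qedhere
\]
\end{proof}

The network of all pairs thus conducts like a single wire of local resistivity $2/V(s)^2$. The property of the kernel used here is the factorization $e^{-|x-y|}=e^{x}e^{-y}$ for $x<y$, familiar from the single-pair matrices of Gantmacher and Krein \cite{GK}.

\begin{theorem}\label{exact}
For $w(r)=e^{-r}$, the diffusion constant is given by (\ref{main}) for every $n>0$. The integral is finite exactly when $n>1$, and
\begin{align}
D&=e^{2\gamma}(n-1)+O\big((n-1)^2\big) &&(n\downarrow1),\label{crit}\\
D&=2n-\tfrac32+O(1/n) &&(n\to\infty).\label{high}
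\end{align}
\end{theorem}

\begin{proof}
Take $m_i=1$ and $u=\int_0^{x_1}2V^{-2}ds$. Lemma \ref{ident} says that $J[u]=1$. Let $\mathbb E$ be the average over the Poisson process without a site fixed at the origin. The Palm inversion formula \cite{LP} gives $\av u=(2/n)\,\mathbb E[V(0)^{-2}]$. By Lemma \ref{unit}(b),
\begin{equation}
\frac1D=2n\,\mathbb E\big[V(0)^{-2}\big].
\end{equation}
Now $V^{-2}=\int_0^\infty pe^{-pV}dp$, and
\[
\mathbb E\,e^{-pV(0)}=\exp\Big[-n\int_{-\infty}^\infty\big(1-e^{-pe^{-|y|}}\big)dy\Big]=e^{-2n\Ein(p)} .
\]
This proves (\ref{main}).

For $p\ge1$, $\Ein(p)=\ln p+\gamma+O(e^{-p})$. The integral in (\ref{main}) therefore diverges for $n\le1$ and equals $e^{-2n\gamma}/(2n-2)+O(1)$ as $n\downarrow1$, which gives (\ref{crit}). For small $p$, $\Ein(p)=p-p^2/4+O(p^3)$. By Laplace's method the integral is $(2n)^{-2}[1+3/(4n)+O(n^{-2})]$ for large $n$, which gives (\ref{high}).
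\end{proof}

For comparison, $\Dnn=(n-1)/n^3$. The coherent medium value has the correct threshold and exponent. It is too small by the factor $e^{2\gamma}\approx3.17$ at the transition, and by a factor of about $2n^3$ at high density.

\subsection{Exponential model in a field}

A field of strength $0<\lambda<1$ changes the rate of a jump from $x_i$ to $x_j$ into
\[
q_{ij}=\exp\{-|x_j-x_i|+\lambda(x_j-x_i)\}.
\]

\begin{theorem}\label{field}
The velocity $v=\lim_{t\to\infty}X_t/t$ exists almost surely. It vanishes for $n\le1-\lambda$. For $n>1-\lambda$,
\begin{equation}
\frac1v=\frac{2n}{1+\lambda}\int_0^\infty dp\;p^{1-\kappa}e^{-\theta\Ein(p)}\int_0^p y^{\kappa-1}e^{-y}\,dy ,
\label{vel}
\end{equation}
where $\kappa=2\lambda/(1+\lambda)$ and $\theta=2n/(1-\lambda^2)$.
\end{theorem}

The threshold agrees with the condition $\av{e^{(1-\lambda)g}}<\infty$ of \cite{FGS}. The new statement is the value of $v$.

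\begin{proof}
The sequence $\sum_jq_{ij}|x_j-x_i|$ is stationary with finite mean, so it is almost surely $O(1+|x_i|)$. Hence the walk does not explode.

Take $m_i=e^{\lambda x_i}$ in Lemma \ref{ident} and define the stationary sequence
\[
\rho_k=e^{2\lambda x_k}\int_{x_k}^\infty\frac{2\,ds}{V(s)^2}.
\]
For $s>0$, the site at the origin contributes $e^{-(1+\lambda)s}$ to $e^{-\lambda s}V(s)$. The contribution of the other sites has Laplace transform $e^{-\theta\Ein(p)}$, because $\theta=n/(1-\lambda)+n/(1+\lambda)$. Therefore
\[
n\av\rho=2n\int_0^\infty ds\,e^{-2\lambda s}\int_0^\infty dp\;p\exp\{-pe^{-(1+\lambda)s}-\theta\Ein(p)\}.
\]
The substitution $y=pe^{-(1+\lambda)s}$ turns this into the right side of (\ref{vel}). It is finite exactly when $\kappa+\theta>2$, that is, when $n>1-\lambda$.

Assume first that $n>1-\lambda$. Since $e^{2\lambda x_i}q_{ij}=m_im_je^{-|x_i-x_j|}$, Eq.~(\ref{one}) reads
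\begin{equation}
\sum_{i\le k<j}(\rho_iq_{ij}-\rho_jq_{ji})=1,
\label{flux}
\end{equation}
with positive terms. Subtracting this identity for $k$ and for $k-1$ gives $\rho_k\Lambda_k=\sum_{j\ne k}\rho_jq_{jk}$, where $\Lambda_k=\sum_{j\ne k}q_{kj}$. So $\rho\Lambda$ is an invariant density for the configuration seen from the walker at successive jumps.

Adding a site decreases $\rho$ and increases both $\Lambda$ and $\sum_jq_{0j}|x_j|$. By the Harris--FKG inequality \cite{LP}, the products of $\rho$ with these two quantities have finite means. The chain of configurations is ergodic: all jumps have positive probability, so an invariant event is invariant under shifts of the independent gaps. The ergodic theorem, applied to the displacements and to the waiting times, gives $v=\av{\rho\sum_jq_{0j}x_j}/\av\rho$. Shifting terms as in (\ref{basic}) and using (\ref{flux}),
\[
\Big\langle\rho\sum_jq_{0j}x_j\Big\rangle
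=\sum_{j\ge1}\av{x_j(\rho_0q_{0j}-\rho_jq_{j0})}=\av g=\frac1n .
\]
This proves (\ref{vel}). For $\lambda=0$, the same argument with $\rho=1$ gives $v=0$ at every density.

It remains to treat $n\le1-\lambda$. Consider two walkers at $x_i\le x_j$, in fields $\lambda\le\lambda'$, with rates $q$ and $q'$. Then $q_{ik}\le q'_{jk}$ for $k>j$, and $q'_{jk}\le q_{ik}$ for $k<i$. They can thus be coupled so that whenever one jumps past the other, both jump to the same site. This coupling preserves their order. Comparison with zero field gives $\liminf X_t/t\ge0$. Comparison with a field $\lambda'>1-n$ gives $\limsup X_t/t\le v(\lambda')$. By (\ref{vel}) and Fatou's lemma, $v(\lambda')\to0$ as $\lambda'\downarrow1-n$.
\end{proof}

\subsection{General decreasing jump rate}

I return to zero field and let $w$ be any rate allowed in \S 2. Define
\begin{align}
W(r)&=w(r)+\int_0^\infty(2n+n^2t)\,w(r+t)\,dt,\\
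T(r)&=(1+nr)^3w(r)+3n\int_r^\infty(1+ny)^2w(y)\,dy,\\
I(R)&=\int_R^\infty\frac{N(r)}{W(r)}\,dr .
\end{align}
In terms of (\ref{mix}), $T(r)=\int_{[r,\infty)}(1+nh)^3\mu(dh)$ and $W(r)=\int_{[r,\infty)}\zeta(h-r)\,\mu(dh)$, where $\zeta(t)=1+2nt+n^2t^2/2$.

\begin{theorem}\label{general}
$D>0$ if and only if $I(0)<\infty$. In that case, let $R_*$ be the largest $R\ge0$ with $I(R)T(R)\ge1$. Then
\begin{equation}
\frac{c}{I(R_*)}\le n^2D\le\frac{3}{I(R_*)},
\label{two}
\end{equation}
where $c>0$ is a numerical constant, independent of $w$ and $n$.
\end{theorem}

Formula (\ref{nn}) thus becomes correct up to universal factors after two changes: $w$ is replaced by $W$, and gaps shorter than $R_*$ are omitted. The number $R_*$ exists because $I(R)T(R)$ is left continuous, decreases to zero, and is at least $1$ at $R=0$, since $W\le T(0)$.

Bounding $D$ from above through the conductance across a gap goes back to \cite{kur,CF}. The lower bound needs a converse, given in the next lemma. It is related to the monotonicity of the Fiedler vector for matrices whose entries decrease away from the diagonal \cite{ABH}. I write $\av{u;E}$ for the average of $u$ times the indicator of $E$.

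\begin{lemma}\label{mono}
If $\av{1/C}<\infty$, there is $u\ge0$ with $J[u]=1$. Consequently $u\le1/C$ and $n^2D\ge1/\av{1/C}$.
\end{lemma}

\begin{proof}
Minimize $Q(u)-2\av u$ over all $u\ge0$ with $Q(u)<\infty$. By (\ref{basic}), $\av{u;E}^2\le Q(u)\av{1/C;E}$ for every event $E$. So the functional is bounded below, and a minimizing sequence has bounded $Q$ and is uniformly integrable. By the parallelogram law it is a Cauchy sequence for $Q$. Since $Q(\phi)\ge\av{w(g)\phi^2}$, it converges in probability, and hence in $L^1$. By Fatou's lemma the limit $u$ is a minimizer.

The current $J=J[u]$ has finite mean $Q(u,1)$. The variations $u+\epsilon\phi$ with bounded $\phi\ge0$ give $J\ge1$. The variations $(1+\epsilon)u$ give $\av{u(J-1)}=0$. Thus $J_k=1$ whenever $u_k>0$. Since $J\ge1$, $u$ is not identically zero, and by ergodicity such $k$ occur infinitely often in both directions.

If $u_k=0$, a direct computation gives
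\[
J_{k+1}-2J_k+J_{k-1}=\sum_{j>k+1}(w_{k+1,j}-w_{kj})u_{kj}+\sum_{i<k}(w_{ik}-w_{i,k+1})u_{ik}.
\]
This is nonnegative because $w$ is non-increasing. So $J_k$ is convex between two successive indices with $u_k>0$, and equals $1$ at both of them. Hence $J\le1$, and therefore $J=1$. The remaining claims follow from (\ref{basic}) and Lemma \ref{unit}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Upper bound.} The distances from a site to itself and to the sites on one side of it have mean counting measure $\nu=\delta_0+n\,dt$. A pair bridging one given gap has two such free stretches, so
\[
\av{C\mid g=r}=\int w(r+t)\,\nu^{*2}(dt)=W(r).
\]
A pair bridging two gaps has three, once the separation of the gaps is summed over. Put $Y(r)=\int w(r+t)\,\nu^{*3}(dt)$. Then $Y\le T$, since $\nu^{*3}([0,t])\le(1+nt)^3$. For $u=f(g)\ge0$, expanding $\av{uJ[u]}$ gives
\begin{equation}
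Q(u)=\int f^2WN\,dr+2\iint f(r)f(r')\,Y(r+r')\,N(r)N(r')\,dr\,dr' .
\label{cross}
\end{equation}
Choose $f=1/W$ on $(R,M)$ and $f=0$ elsewhere, and let $M\to\infty$. Lemma \ref{unit}(a) gives
\begin{equation}
n^2D\le\frac1{I(R)}+2T(R+).
\label{upper}
\end{equation}
If $I(0)=\infty$, then $I(R)=\infty$ for all $R$, and $R\to\infty$ gives $D=0$. Otherwise $I(R_*)T(R_*+)\le1$, and the upper bound in (\ref{two}) follows.

\emph{Lower bound: long gaps.} Let $Z_h$ count the pairs $i\le0<j$ with $x_j-x_i\le h$, so that $C=\int Z_h\,\mu(dh)$. Condition on $g=r\le h$ and put $s=n(h-r)/2$. Then $Z_h$ has mean $\zeta=\zeta(h-r)=1+4s+2s^2$. Counting the sites within $(h-r)/2$ of each end of the gap gives $Z_h\ge(1+P)(1+P')$, with $P,P'$ independent Poisson variables of mean $s$. Hence
\[
\av{Z_h^{-1}\mid g=r}\le\Big(\frac{1-e^{-s}}{s}\Big)^2\le\frac1{(1+s/2)^2}\le\frac8\zeta .
\]
By the Cauchy--Schwarz inequality, $W(r)^2\le C\int_{[r,\infty)}\zeta^2Z_h^{-1}\mu(dh)$. It follows that
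\begin{equation}
\av{C^{-1}\mid g=r}\le\frac{8}{W(r)} .
\label{inv}
\end{equation}
If $I(0)<\infty$, Lemma \ref{mono} applies, and its $u$ satisfies $\av{u;\,g>R}\le8I(R)$.

\emph{Lower bound: short gaps.} Let $Q_h$ be the form $Q$ for the step function of range $h$, so that $Q=\int Q_h\,\mu(dh)$. Put $L=nh$. I claim that
\begin{equation}
(1+L)^3\av{u;\,g\le h}^2\le K_0\,Q_h(u)
\label{short}
\end{equation}
with a numerical constant $K_0$. Equation (\ref{basic}) and the Cauchy--Schwarz inequality give
\[
\av{Z_hu^2}\le Q_h(u),\qquad
\av{Z_hu}=\sum_{j\ge1}\av{u_{0j};\,x_j\le h}\le\sqrt{L\,Q_h(u)} .
\]
Since $Z_h\ge1$ when $g\le h$, the first inequality proves (\ref{short}) for $L\le1$.

For $L>1$ let $E=\{Z_h<L^2/64\}$. On $E$, either $g>h/2$, or one of the two intervals of length $h/4$ adjoining the gap has fewer than $L/8$ sites. By the Chernoff bound, $E$ has probability at most $3e^{-L/32}$. Use the first inequality on $E$ and the second on its complement:
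\[
\av{u;\,g\le h}\le\big(\sqrt3\,e^{-L/64}+64L^{-3/2}\big)\sqrt{Q_h(u)} .
\]
This proves (\ref{short}).

Integrating (\ref{short}) over $h\ge R$ gives $T(R)\av{u;\,g\le R}^2\le K_0Q(u)=K_0\av u$. Adding the long gaps,
\[
\av u\le8I(R)+\sqrt{K_0\av u/T(R)},
\]
and so $\av u\le16I(R)+K_0/T(R)$. At $R=R_*$ the right side is at most $(16+K_0)I(R_*)$. Lemma \ref{unit}(b) completes the proof.
\end{proof}

The function $W$ is non-increasing, and changing $n$ alters it only by bounded factors. The critical density is therefore
\begin{equation}
n_c=\limsup_{r\to\infty}\frac1r\ln\frac1{W(r)} .
\end{equation}
It can differ from the threshold of $\Dnn$. For example, let $\mu$ have masses $h_k^{-4}$ at the points $h_1=1$, $h_{k+1}=e^{h_k}$. Just beyond $h_k$, $w$ is of order $e^{-4h_k}$ and $W$ is of order $e^{-2h_k}$. Then $n_c=2$, whereas $\Dnn$ vanishes for all $n<4$.

\subsection{Models with an exponential tail}

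I next assume that
\begin{equation}
\lim_{r\to\infty}\frac{w(r+s)}{w(r)}=e^{-s}\qquad\text{for every }s>0 .
\label{tail}
\end{equation}

\begin{theorem}\label{amp}
Under (\ref{tail}), $D>0$ if and only if $\Dnn>0$, and $n_c=1$. If $\int_0^\infty e^{-r}w(r)^{-1}dr<\infty$, then $D$ jumps at $n=1$. Otherwise $D$ vanishes continuously there, and
\begin{equation}
\lim_{n\downarrow1}\frac{D}{\Dnn}=e^{2\gamma}.
\label{ratio}
\end{equation}
\end{theorem}

\begin{proof}
Iterating (\ref{tail}) with $s=1$ and using monotonicity, one finds for each $\epsilon>0$ a constant $K$ with
\begin{equation}
K^{-1}e^{-(1+\epsilon)s}\le\frac{w(r+s)}{w(r)}\le Ke^{-(1-\epsilon)s}\qquad(r,s\ge0).
\label{potter}
\end{equation}
Hence $W/w$ is bounded, and the first assertion follows from Theorem \ref{general}. If the integral is finite, then $D>0$ at $n=1$, while $D=0$ for $n<1$.

Suppose the integral diverges, and let $1<n\le2$. Take $u=1/C$ in Lemma \ref{unit}(a). The terms of $Q(u)$ that involve a single gap add up to $\av{1/C}$. Since $u\le1/w(g)$, the other terms are at most the second term of (\ref{cross}) with $f=1/w$. By (\ref{potter}) with $\epsilon=1/4$, its integrand is $O(e^{-(r+r')/2})$, uniformly in $n$. Together with Lemma \ref{mono}, this gives
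\begin{equation}
1\le n^2D\,\av{1/C}\le1+\frac{O(1)}{\av{1/C}} .
\label{squeeze}
\end{equation}

The conductance across a long gap is $w(g)$ times a factor due to the neighboring sites. A factor of this kind also enters the subdiffusive limit in \cite{CFJ}. Realize the sites on either side of the gap as Poisson processes of unit density, rescaled by $1/n$. Given $g=r$, dominated convergence with (\ref{potter}) shows that
\[
C/w(r)\to(1+B)(1+B')\qquad\text{as }(n,r)\to(1,\infty).
\]
Here $B$ and $B'$ are independent copies of $\sum e^{-y}$, summed over a unit Poisson process on $(0,\infty)$. The mean of $1/(1+B)$ is
\[
\int_0^\infty e^{-p-\Ein(p)}dp=\Big[p\,e^{-\Ein(p)}\Big]_0^\infty=e^{-\gamma}.
\]
Since $w(r)/C\le1$, it follows that $w(r)\av{C^{-1}\mid g=r}\to e^{-2\gamma}$.

The average of this bounded function of $r$ against the probability density $w_cN(r)/w(r)$ is $w_c\av{1/C}$. As $n\downarrow1$, $w_c\to0$, so the mass of this density escapes to infinity. Hence $w_c\av{1/C}\to e^{-2\gamma}$, and (\ref{squeeze}) gives (\ref{ratio}).
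\end{proof}

The logistic model of \cite{oda} is, in these units, $w(r)=(e^{r_1}-1)/(e^{r_1}+e^r-2)$ with $r_1>0$. For it, $D\simeq e^{2\gamma}(e^{r_1}-1)(n-1)$. More generally, if $w(r)\simeq w_0r^\eta e^{-r}$ for large $r$, then as $n\downarrow1$
\begin{equation}
D\simeq w_0e^{2\gamma}\times
\begin{cases}
(n-1)^{1-\eta}/\Gamma(1-\eta)&(\eta<1),\\
1/|\ln(n-1)|&(\eta=1).
\end{cases}
\end{equation}
For $\eta>1$ the transition is discontinuous.

\subsection{Weibull model}

Caputo and Faggionato \cite[\S 1.1.3]{CF} considered $w(r)=e^{-r^\alpha}$ with independent Weibull gaps. The critical case is ${\rm Prob}(g>r)=e^{-r^\alpha}$. They proved $D=0$ there for $\alpha\ge1$ and left $\alpha<1$ open.

\begin{theorem}
In this critical case, $D>0$ if and only if $\alpha<2/3$.
\end{theorem}

\begin{proof}
Put $n=1/\av g$. The gaps have all moments, and the $k$th moment of $\mathcal N_h$ is $O((1+h)^k)$. Lemmas \ref{unit} and \ref{mono} therefore hold with the same proofs.

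Define $W$ and $Y$ through $\nu^{*2}$ and $\nu^{*3}$, where $\nu$ is now the renewal measure, for which $\nu([0,t])$ is of order $1+t$. Then (\ref{cross}) holds, and so does (\ref{upper}) with a constant multiplying $T$. If $P$ counts the renewals in $(0,t]$, Chebyshev's inequality for sums of gaps gives $\av{1/(1+P)}=O(1/(1+t))$. So (\ref{inv}) holds with another constant. As before, $D>0$ if and only if $\av{1/W(g)}<\infty$.

For $\alpha<1$ and large $r$, $W(r)$ is of order $w(r)+\int_0^\infty(1+t)w(r+t)\,dt$, hence of order $r^{2(1-\alpha)}e^{-r^\alpha}$. The gap density is $\alpha r^{\alpha-1}e^{-r^\alpha}$. The condition becomes $\int_1^\infty r^{-3(1-\alpha)}dr<\infty$, that is, $\alpha<2/3$.
\end{proof}

\section{Jumps of all ranges in three dimensions}

\subsection{Bulk model}

In \cite{oda} a transition is reported for rates with the tail $\exp\{-[k(r-r_0)]^\beta\}$ and $\beta\ge3$. The self-consistency equation used there, for $z$ cones and multiplied by $w_c$, is
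\begin{equation}
\frac2z=\int_0^\infty\frac{w_c\,N_3(r)\,dr}{(z/2-1)w_c+w(r)},
\label{cma}
\end{equation}
where $N_3$ is the density of the distance to the nearest site in a cone. Let $z>2$ and $w>0$. By dominated convergence, the right side increases continuously from $0$ to $2/(z-2)$ as $w_c$ runs from $0$ to $\infty$. Since $2/(z-2)>2/z$, Eq.~(\ref{cma}) has exactly one root, and it is positive at every density. Divergence of $\int N_3/w\,dr$ forces $w_c=0$ only when $z=2$.

The walk with all jumps has no such transition either. This follows from a theorem of Caputo, Faggionato and Prescott \cite{CFP}. For Poisson sites of any density in $d\ge2$, and rates satisfying $K^{-1}e^{-Kr^\beta}\le w(r)\le Ke^{-r^\beta/K}$ with some $K,\beta>0$, they proved that the rescaled walk converges to a non-degenerate Brownian motion for almost every configuration.

\subsection{Wire model}

A transition does occur when the sites are confined to a wire. Let them have density $n$ in a cylinder whose cross section has area $A$ and diameter $\delta<\infty$. The jump rate is $w$ of the three dimensional distance, and $D_\parallel$ is the diffusion constant along the axis.

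\begin{theorem}
Under (\ref{tail}), Theorem \ref{amp} holds for $D_\parallel$ with $n$ replaced by $nA$. In particular, for $w(r)=w_0e^{-r/\ell}$, $D_\parallel>0$ exactly when $nA\ell>1$, and
\begin{equation}
D_\parallel\simeq e^{2\gamma}w_0\ell^2\,(nA\ell-1)\qquad(nA\ell\downarrow1),
\end{equation}
whatever the shape of the cross section.
\end{theorem}

\begin{proof}
The axial coordinates form a Poisson process of density $nA$, and the transverse coordinates are independent marks. Formula (\ref{var}) gives $D_\parallel$, with $f$ allowed to depend on the marks, and it is monotone in the rates. The rate at axial separation $x$ lies between $\tilde w(x)=w(\sqrt{x^2+\delta^2})$ and $w(x)$. These two rates do not depend on the marks, so for them averaging $f$ over the marks does not increase the sum in (\ref{var}). Hence $D_\parallel$ lies between the one dimensional diffusion constants for $\tilde w$ and for $w$.

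Since $\sqrt{x^2+\delta^2}-x\to0$, (\ref{tail}) and monotonicity give $\tilde w(x)/w(x)\to1$. So $\tilde w$ also satisfies (\ref{tail}), and the integrals in (\ref{nn}) for $\tilde w$ and $w$ converge or diverge together. At a continuous transition their ratio tends to $1$. Theorem \ref{amp}, applied to both rates, gives the result.
\end{proof}

\section{Discussion}

In one dimension the walk can be analyzed without restricting the jumps and without an effective medium. For the exponential rate, the diffusion constant and the velocity are the explicit integrals (\ref{main}) and (\ref{vel}). For a general decreasing rate, diffusion is decided by the mean conductance $W$ across a gap. The factor $e^{2\gamma}$ comes from the sites behind the two ends of a long gap, which supply parallel paths. At the critical density, each end reduces the mean resistance of the gap by $e^{-\gamma}$. Near a continuous transition the long gaps dominate, so the factor depends neither on $w$ at short distances nor on the cross section of a wire.

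The closed formulas rely on the factorization of the exponential kernel. I have no such formula for other rates, or for Miller--Abrahams rates with random site energies. In the bulk, the statement of \S 4.1 for the walk restricted to cones concerns only its coherent medium equation.

\end{document}
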